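\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=*,itemsep=.2ex}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\proj}{proj}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\Facute}{\boldsymbol{\acute F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
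\newcommand{\Z}{\mathbb{Z}}

\title[Virtual simplicity by recoloring]{Virtual simplicity of restricted universal groups by recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2022, Jens Bossaert and Tom De Medts defined restricted universal groups for right-angled buildings and stated a criterion for their virtual simplicity.

We give a short proof that their condition is sufficient. It is not necessary, already for the trivalent tree, and we prove the exact criterion: the larger local groups must be transitive and generated by point stabilizers on some vertex cover of the diagram, with no condition at the other nodes.

The main tool is that a legal coloring can be modified one type at a time. The proof uses no group topology and no earlier simplicity theorem.
\end{abstract}

\maketitle

%------------------------------------------------------------------------

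\section{Introduction}

Marc Burger and Shahar Mozes \cite{BM00} attached to each finite permutation group $F$ a \emph{universal group}, consisting of the automorphisms of a colored regular tree whose local actions lie in $F$. Adrien Le Boudec \cite{LB16} studied the groups obtained by letting finitely many local actions lie in a larger group $\acute F$ instead. Pierre-Emmanuel Caprace, Colin Reid and Phillip Wesolek \cite{CRW21} determined which of these \emph{restricted} universal groups are virtually simple, i.e., have a simple subgroup of finite index.

For right-angled buildings, the simplicity of the full type-preserving automorphism group is due to Caprace \cite{Cap14}. Universal groups were treated by Tom De Medts, Ana C.~Silva and Koen Struyve \cite{DMSS18} and by Jens Bossaert and De Medts \cite{BDM21}. The last two authors then introduced the restricted universal groups $\G(\F,\Facute)$ of such a building. Their main theorem \cite[Theorem 7.25]{BDM23} asserts, in the setting of the theorem below and assuming that not all $\acute F_i$ are free, that $\G(\F,\Facute)$ is virtually simple if and only if
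\begin{equation}\label{eq:BDM}\tag{$*$}
\begin{gathered}
\text{all $\acute F_i$ are generated by point stabilizers, and}\\
\text{the nodes $i$ with $\acute F_i$ transitive form a vertex cover of the diagram.}
\end{gathered}
\end{equation}
(A \emph{vertex cover} is a set of nodes meeting every edge. We quote \cite{BDM23} from its arXiv version throughout.)

This equivalence cannot be proved as it stands, because \emph{its ``only if'' part is false}. The universal group of the trivalent tree with local groups $\Sym(3)$ and $C_3$ violates \eqref{eq:BDM}, but has a simple subgroup of index three; see Example~\ref{ex:counter}. We prove the following corrected statement (Theorem~\ref{thm:main}).

\begin{theorem*}
Let $\Delta$ be a locally finite semiregular right-angled building that is thick, irreducible and of rank at least two. For each type $i$, let $F_i\le \acute F_i$ be local groups with the same orbits, equal whenever $i$ is a rung type. Let $\G=\G(\F,\Facute)$, and let $\G^+$ be the subgroup generated by its chamber stabilizers. The following are equivalent:
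\begin{enumerate}[label={\rm(\alph*)}]
\item $\G$ is virtually simple;
\item the nodes $i$ for which $\acute F_i$ is both transitive and generated by point stabilizers form a vertex cover of the diagram;
\item $\G^+$ has finite index in $\G$.
\end{enumerate}
In this case, $[\G^+,\G^+]$ is simple and of finite index in $\G$.
\end{theorem*}

This contains the whole ``if'' part of the original statement, as well as the necessity of the vertex cover condition, and it needs no assumption about free actions. Condition \eqref{eq:BDM} itself characterizes the equality $\G=\G^+$ (Corollary~\ref{cor:star}).

The argument in \cite{BDM23} is the only earlier one that we know for these groups. It uses an extension theorem for panel-closed sets, a locally compact topology on $\G$, compact generation, density in $\U(\Facute)$, and hyperbolic elements on tree-wall trees. With these tools, it reduces both directions to the simplicity theory of $\U(\Facute)$ in \cite{BDM21}. We need none of this. Instead, we observe that the axioms for a legal coloring $(\lambda_i)_{i\in I}$ never involve two different components. Replacing a single component therefore gives another legal coloring, and hence an automorphism. This factors every element of a chamber stabilizer into elements that fix a wing, and it replaces the extension theorem by a formula. For the converse, we write down a homomorphism onto $\Z$ from a subgroup of finite index. Apart from textbook facts on buildings, we quote only the basic properties of wings in Proposition~\ref{prop:wings}.

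The remaining ideas are known, although we prove everything we use. Recoloring by a fixed permutation of the colors occurs in \cite[Proposition 3.1]{BDM21}, and cutting an automorphism along a tree-wall in \cite[Proposition 5.2]{Cap14}. The induction on singularities comes from \cite{LB16} and \cite[Proposition 5.6]{BDM23}, and the role of vertex covers was found in \cite{BDM21}. Our commutator argument goes back to Graham Higman \cite{Hig54} and David Epstein \cite{Eps70}. The closest versions are those of Le Boudec \cite[Proposition 4.6]{LB21} and of Alejandra Garrido and Reid \cite[Theorem 1.6]{GR24}; these general criteria correspond to Proposition~\ref{prop:commutator}, and leave the finiteness of the index to be decided. The infinite product in Proposition~\ref{prop:sufficient} is a device of Jacques Tits \cite{Tit70}. For related homomorphisms onto $\Z$ in the case of trees, see \cite{CW18}.

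\subsection*{Outline of the paper.}

Section~\ref{sec:pre} fixes notation and collects what we need about \emph{colorings} and \emph{wings}. In Section~\ref{sec:stab}, we use recoloring to find two generating sets for $\G^+$ and to bound its index. Section~\ref{sec:compress} deals with groups that can move any wing into any other. We prove the theorem in Section~\ref{sec:simplicity}, and then compare it with the original statement.

%------------------------------------------------------------------------

\section{Preliminaries: Colorings and wings}\label{sec:pre}

We refer to \cite{AB08} for buildings and Coxeter groups. Buildings and residues are sets of chambers, and automorphisms preserve types. Thus an automorphism is a bijection mapping every panel onto a panel of the same type. A set of chambers is \emph{connected} if any two of its chambers are joined by a gallery inside it.

Let $M=(m_{ij})$ be a right-angled Coxeter matrix over a finite set $I$. The edges of its \emph{diagram} are the pairs $\{i,j\}$ with $m_{ij}=\infty$. Put $i^\perp=\{j\in I\mid m_{ij}=2\}$, and call $i$ a \emph{rung type} if $i^\perp$ contains an edge. We recall Tits' solution of the word problem: a word is reduced unless interchanges of adjacent commuting letters can bring two equal letters together, and two reduced words for the same element differ by such interchanges.

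\begin{definition}
Let $\Delta$ be a building of type $M$ whose $i$-panels have $q_i$ chambers, and let $\Omega_i$ be a set of $q_i$ colors.
\begin{enumerate}
\item A \emph{legal coloring} is a family $\lambda$ of maps $\lambda_i\colon\Delta\to\Omega_i$, $i\in I$, such that $\lambda_i$ is bijective on each $i$-panel and constant on each panel of another type.
\item Given $\lambda$, the \emph{local action} of $g\in\Aut(\Delta)$ at an $i$-panel $\cP$ is the permutation $\sigma(g,\cP)$ of $\Omega_i$ sending $\lambda_i(c)$ to $\lambda_i(gc)$ for all $c\in\cP$. Clearly,
\begin{equation}\label{eq:cocycle}
\sigma(gh,\cP)=\sigma(g,h\cP)\,\sigma(h,\cP).
\end{equation}
\end{enumerate}
\end{definition}

\begin{center}
\fbox{\parbox{.93\textwidth}{%
The following hypotheses are in force for the rest of the paper.
\begin{itemize}[leftmargin=4ex]
\item The diagram is connected, $|I|\ge2$, and $3\le q_i<\infty$ for all $i$.
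\item A legal coloring $\lambda$ of $\Delta$ is fixed.
\item The groups $F_i\le\acute F_i\le\Sym(\Omega_i)$ have the same orbits, and $F_i=\acute F_i$ if $i$ is a rung type.
\end{itemize}}}
\end{center}

\begin{definition}
\begin{enumerate}
\item An $i$-panel $\cP$ is a \emph{singularity} of $g\in\Aut(\Delta)$ if $\sigma(g,\cP)\notin F_i$.
\item The \emph{restricted universal group} $\G=\G(\F,\Facute)$ consists of the automorphisms that have finitely many singularities and whose local actions at $i$-panels lie in $\acute F_i$, for all $i$. Those without singularities form the \emph{universal group} $\U=\U(\F)=\G(\F,\F)$.
\item We write $\Gamma\le\U$ for the group of automorphisms $g$ with $\lambda\circ g=\lambda$.
\item We write $\G^+\unlhd\G$ for the subgroup generated by the chamber stabilizers $\G_c$, and $\acute F_i^+\unlhd\acute F_i$ for the subgroup generated by the point stabilizers.
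\end{enumerate}
\end{definition}

If $\acute F_i^+$ is transitive, then it equals $\acute F_i$, since it contains a point stabilizer. So condition (b) of the theorem says that $\acute F_i^+$ is transitive for all $i$ in a vertex cover.

The next two statements are well known \cite{Dav98}, \cite[Proposition 2.44]{DMSS18}. Identify $\Omega_i$ with $\Z/q_i\Z$, and let $\Lambda$ be the free product of the groups $\Omega_i$ modulo the relations $[\Omega_i,\Omega_j]=1$ for $m_{ij}=2$. Denote the $i$-panel of a chamber $c$ by $\cP_i(c)$.

\begin{lemma}\label{lem:cayley}
Let $\mu$ be a legal coloring. Let $x\in\Omega_i$ send each chamber $c$ to the chamber of $\cP_i(c)$ with $\mu_i$-color $\mu_i(c)+x$. This defines a simply transitive action of $\Lambda$ on $\Delta$.
\end{lemma}
\begin{proof}
If $m_{ij}=2$, then $(\mu_i,\mu_j)$ identifies each $\{i,j\}$-residue with $\Omega_i\times\Omega_j$, so the relations hold. The action is transitive since $\Delta$ is connected. Write a nontrivial element of $\Lambda$ as a shortest product of elements of the groups $\Omega_i$. The types of the factors form a nonempty reduced word. A gallery of such a type is not closed, so the element fixes no chamber.
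\end{proof}

\begin{proposition}[Recoloring]\label{prop:recolor}
If $\mu$ is a legal coloring and $\mu(c)=\lambda(d)$, then there is a $g\in\Aut(\Delta)$ with $gc=d$ and $\lambda\circ g=\mu$. In particular, chambers with the same colors lie in the same $\Gamma$-orbit, so $\Gamma$ has finitely many orbits.
\end{proposition}
\begin{proof}
Let $g$ be the bijection with $gc=d$ that intertwines the action of $\Lambda$ defined by $\mu$ with the one defined by $\lambda$. It permutes the $\Omega_i$-orbits, which are the $i$-panels. Moreover, $\lambda\circ g-\mu$ is constant on panels and vanishes at $c$.
\end{proof}

Since the chambers of a panel are distinguished by their colors, we also have
\begin{equation}\label{eq:rigid}
\begin{gathered}
\text{if $gc=c$, and $\lambda\circ g=\lambda$ on a connected set $Y\ni c$,}\\
\text{then $g$ fixes $Y$ pointwise.}
\end{gathered}
\end{equation}

\begin{definition}
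The \emph{$i$-tree-wall} $\cT_i(c)$ is the residue of type $\{i\}\cup i^\perp$ containing $c$; we regard $i$ as part of the data. It is the direct product of $\cP_i(c)$ and the $i^\perp$-residue of $c$, so it is finite unless $i$ is a rung type. The \emph{wings} of an $i$-tree-wall $\cT$ are the sets
\[ X_i(c)=\{d\in\Delta\mid\proj_{\cP_i(c)}(d)=c\},\qquad c\in\cT. \]
\end{definition}

\begin{proposition}\label{prop:wings}
Let $\cT$ be an $i$-tree-wall and let $\cP\subseteq\cT$ be an $i$-panel.
\begin{enumerate}
\item The wings of $\cT$ are the $q_i$ sets $X_i(c)$ with $c\in\cP$. They are connected and partition $\Delta$, and $X_i(c)\cap\cT$ is the $i^\perp$-residue of $c$.
\item A panel meeting two wings of $\cT$ is an $i$-panel contained in $\cT$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), see \cite[Lemma 3.1 and Proposition 3.2]{Cap14}. Part (ii) is the description of the panels parallel to $\cP$ in \cite[\S2]{Cap14}.
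\end{proof}

\begin{lemma}\label{lem:wings}
\begin{enumerate}
\item An automorphism has the same local action at all $i$-panels of an $i$-tree-wall.
\item If $m_{ij}=\infty$, then $X_i(c)\cup X_j(c)=\Delta$. In particular, the complement of any wing is contained in a wing.
\item Let $\cT\ne\cT'$ be $i$-tree-walls. Then each lies in a single wing of the other. If $X$ is a wing of $\cT$ not containing $\cT'$, and $X'$ is a wing of $\cT'$ not containing $\cT$, then $X\cap X'=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Both $\lambda_i$ and $\lambda_i\circ g$ are constant on $i^\perp$-residues, and inside an $i$-tree-wall every such residue meets every $i$-panel.
\item If $d$ lies in neither wing, then one minimal gallery from $c$ to $d$ starts with type $i$ and another starts with type $j$. This is impossible, since the letters $i$ and $j$ can never be interchanged.
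\item By Proposition~\ref{prop:wings}(ii), a connected set disjoint from a tree-wall lies in one of its wings. Since $\cT\cap\cT'=\emptyset$, the first claim follows. Next, $X\cup\cT$ is connected and disjoint from $\cT'$, so it lies in one wing of $\cT'$. That wing contains $\cT$, so it is not $X'$.\qedhere
\end{enumerate}
\end{proof}

%------------------------------------------------------------------------

\section{Chamber stabilizers}\label{sec:stab}

We first take chamber stabilizers apart, one type at a time.

\begin{definition}
An automorphism is \emph{small} if it fixes some wing pointwise. By Lemma~\ref{lem:wings}(ii), the set of chambers that it moves (its \emph{support}) is then contained in a wing.
\end{definition}

\begin{proposition}\label{prop:small}
For each chamber $c$, both $\G_c$ and $\U_c$ are generated by their small elements.
\end{proposition}
\begin{proof}
Since $\U=\G(\F,\F)$, it suffices to treat $\G_c$. Let $g\in\G_c$ and $i\in I$. Replacing $\lambda_i$ by $\lambda_i\circ g$ in $\lambda$ gives a legal coloring. By Proposition~\ref{prop:recolor}, there is an automorphism $h$ with
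\[ hc=c,\qquad \lambda_i\circ h=\lambda_i\circ g,\qquad \lambda_j\circ h=\lambda_j\quad(j\ne i). \]
It has the same local actions as $g$ at the $i$-panels and trivial local actions elsewhere, so $h\in\G_c$. The element $gh^{-1}$ preserves $\lambda_i$, as well as every $\lambda_j$ preserved by $g$. After doing this for each type in turn, we are left with an element of $\Gamma$ fixing $c$, which is trivial by \eqref{eq:rigid}. It is therefore enough to write $h$ as a product of small elements of $\G_c$.

The element $h$ stabilizes $X=X_i(c)$, and by \eqref{eq:rigid} it fixes the $i^\perp$-residue $\cR$ of $c$ pointwise. Let $h'$ be the bijection equal to $h$ on $X$ and to the identity elsewhere. By Proposition~\ref{prop:wings}, a panel meeting both $X$ and its complement meets $X$ only inside $\cR$, so $h'$ fixes it pointwise. On every panel, then, $h'$ agrees with $h$ or with the identity. Hence $h'\in\G_c$. Now $h'$ fixes the other wings of $\cT_i(c)$ pointwise and $(h')^{-1}h$ fixes $X$ pointwise, so both are small.
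\end{proof}

Next, we create and remove singularities, one tree-wall at a time.

\begin{definition}
Let $K_{c,i}$ be the set of elements of $\G_c$ all of whose singularities are $i$-panels of $\cT_i(c)$. Since $\G_c$ stabilizes $\cT_i(c)$, this is a group by \eqref{eq:cocycle}.
\end{definition}

The following lemma takes the place of \cite[\S3 and Lemma 5.3]{BDM23}.

\begin{lemma}\label{lem:extend}
If $f\in\acute F_i$ fixes $\lambda_i(c)$, then some $t\in K_{c,i}$ fixes $X_i(c)$ pointwise and has local action $f$ at the $i$-panels of $\cT_i(c)$.
\end{lemma}
\begin{proof}
For each $d\in\cP_i(c)$, choose $f_d\in F_i$ agreeing with $f$ on $\lambda_i(d)$, and take $f_c=1$. This is possible because $F_i$ and $\acute F_i$ have the same orbits. Define
\[ \mu_i=f_d\circ\lambda_i\ \text{ on }X_i(d),\qquad \mu_j=\lambda_j\quad(j\ne i). \]
By Proposition~\ref{prop:wings}, we have $\mu_i=f\circ\lambda_i$ on $\cT_i(c)$, and every panel other than the $i$-panels of $\cT_i(c)$ lies in a single wing $X_i(d)$. Hence $\mu$ is legal. Proposition~\ref{prop:recolor} gives an automorphism $t$ fixing $c$ with $\lambda\circ t=\mu$, and $t$ fixes $X_i(c)$ pointwise by \eqref{eq:rigid}. Its local action is $f$ at the $i$-panels of $\cT_i(c)$, some $f_d$ at each other $i$-panel, and trivial at all remaining panels. Finally, $f\in F_i$ if $i$ is a rung type, and $\cT_i(c)$ is finite otherwise. So $t$ has finitely many singularities.
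\end{proof}

Letting $c$ run through a panel, we see in particular that
\begin{equation}\label{eq:panel}
\begin{gathered}
\text{two chambers of an $i$-panel lie in the same $\G^+$-orbit}\\
\text{whenever their $i$-colors lie in the same $\acute F_i^+$-orbit.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:K}
The groups $K_{c,i}$, with $c\in\Delta$ and $i\in I$, generate $\G^+$. Each $K_{c,i}$ contains $\U_c$ with finite index.
\end{proposition}
\begin{proof}
An element of $K_{c,i}$ acting trivially on the finite set $\cP_i(c)$ lies in $\U_c$ by Lemma~\ref{lem:wings}(i). This gives the second claim.

For the first, let $g\in\G_c$; we use induction on the number of its singularities. If there are none, then $g\in\U_c\le K_{c,i}$. Otherwise, let $\cP$ be a singularity, of type $i$, and put $d=\proj_\cP(c)$. Choose $s\in F_i$ agreeing with $\sigma(g,\cP)$ on $\lambda_i(d)$. Lemma~\ref{lem:extend}, applied to $d$ and $f=\sigma(g,\cP)^{-1}s$, gives an element $t\in K_{d,i}$, which fixes $c\in X_i(d)$. By \eqref{eq:cocycle} and Lemma~\ref{lem:wings}(i), the local action of $gt$ at the $i$-panels of $\cT_i(d)$ is $s$. Any other panel $\cQ$ is a singularity of $gt$ if and only if $t\cQ$ is a singularity of $g$. Thus $gt\in\G_c$ has fewer singularities than $g$.
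\end{proof}

\begin{proposition}\label{prop:index}
If $\acute F_j^+$ is transitive for all $j$ in a vertex cover $J$, then $\G^+$ has finite index in $\G$.
\end{proposition}
\begin{proof}
Let $\cR$ be a residue of type $I\setminus J$. It is finite, because $I\setminus J$ contains no edge. The set $\G^+\cR$ is a union of residues of type $I\setminus J$, and by \eqref{eq:panel} it is also a union of $j$-panels for each $j\in J$. Hence $\G^+\cR=\Delta$. So $\G^+$ has finitely many orbits, and since it contains the chamber stabilizers, it has finite index.
\end{proof}

%------------------------------------------------------------------------

\section{Compressing groups}\label{sec:compress}

The local groups play no role in this section.

\begin{definition}
A group $H\le\Aut(\Delta)$ is \emph{compressing} if for all wings $X$ and $Y$ there is an $h\in H$ with $hX\subseteq Y$. By Lemma~\ref{lem:wings}(ii), such a group can also map $\Delta\setminus X$ into $Y$.
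\end{definition}

\begin{lemma}\label{lem:gamma}
The group $\Gamma$ is compressing.
\end{lemma}
\begin{proof}
Consider wings $X_i(c)$ and $X_j(d)$. Choose a walk $j=i_0,i_1,\dots,i_n=i$ along the edges of the diagram such that each type occurs at least twice among $i_1,\dots,i_n$. There is a gallery
\[ d=d_0\sim_{i_1}d_1\sim_{i_2}\dots\sim_{i_n}d_n,\qquad d_k\ne d_{k-1}, \]
with $\lambda(d_n)=\lambda(c)$. Indeed, a step changes only the color of its own type, and can change it to any other value. As there are at least three colors, the last but one step of each type can avoid the color of $c$, and the last step can then reach it.

The wing $X_{i_k}(d_k)$ is disjoint from $X_{i_k}(d_{k-1})$, so it lies in $X_{i_{k-1}}(d_{k-1})$ by Lemma~\ref{lem:wings}(ii). Hence $X_i(d_n)\subseteq X_j(d)$, and it remains to take $\gamma\in\Gamma$ with $\gamma c=d_n$.
\end{proof}

\begin{lemma}\label{lem:normal}
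Let $H$ be compressing.
\begin{enumerate}
\item If $1\ne g\in\Aut(\Delta)$ and $Z$ is a wing, then some $H$-conjugate of $g$ maps $\Delta\setminus Z$ into $Z$.
\item The centralizer of $H$ in $\Aut(\Delta)$ is trivial.
\item Every nontrivial normal subgroup $N$ of $H$ is compressing.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item It suffices to find a wing $X$ with $gX\cap X=\emptyset$, for if $h\in H$ maps $\Delta\setminus Z$ into $X$, then $h^{-1}gh$ is as required. If $g\cT\ne\cT$ for some tree-wall $\cT$, use thickness to choose a wing $X$ of $\cT$ containing neither $g\cT$ nor $g^{-1}\cT$. Then Lemma~\ref{lem:wings}(iii) applies to $X$ and $gX$. If $g$ stabilizes all tree-walls, choose $c\ne gc$ and let $i$ be the first type on a minimal gallery from $c$ to $gc$. Then $gc\notin X_i(c)$, so $g$ maps $X=X_i(c)$ to another wing of $\cT_i(c)$.
\item Let $X,Y,Z$ be distinct wings of a tree-wall. By (i), a nontrivial element centralizing $H$ would map $X$ into both $Y$ and $Z$.
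\item Let $X$ and $Y$ be wings. The union of two wings of a tree-wall lies in the complement of a third, so $H$ can map this union into any wing. Hence there are $i$-tree-walls $\cT$ and $\cT'$, for the same $i$, such that $\Delta\setminus X$ contains two wings of $\cT$ and $Y$ contains two wings of $\cT'$. Among these, we can choose disjoint wings $Z\subseteq\Delta\setminus X$ and $Z'\subseteq Y$. This is clear if $\cT=\cT'$, and follows from Lemma~\ref{lem:wings}(iii) otherwise. By (i), there are $n,n'\in N$ with $nX\subseteq Z$ and $n'Z\subseteq Z'$. So $n'nX\subseteq Y$.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:commutator}
Let $H$ be compressing and generated by small elements. If $S=[H,H]$ has finite index in $H$, then $S$ is simple.
\end{proposition}
\begin{proof}
We first show that every nontrivial $N\unlhd H$ contains $S$. Let $u,v\in H$ be small. Since $N$ is compressing, some $n\in N$ maps the support of $u$ into a wing fixed pointwise by $v$. Then $nun^{-1}$ commutes with $v$, so $u$ and $v$ commute modulo $N$. Hence $H/N$ is abelian.

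By Lemma~\ref{lem:normal}, the group $S$ is nontrivial and compressing. If $A$ and $B$ are nontrivial normal subgroups of $S$, the same lemma shows that $A$ is compressing, so that $1\ne[A,B]\le A\cap B$. The finitely many $H$-conjugates of $A$ therefore have nontrivial intersection. This intersection is normal in $H$, so it contains $S$, and $A=S$.
\end{proof}

%------------------------------------------------------------------------

\section{Simplicity}\label{sec:simplicity}

We now combine the two generating sets for $\G^+$.

\begin{proposition}\label{prop:sufficient}
If $\G^+$ has finite index in $\G$, then $S=[\G^+,\G^+]$ contains every $\U_c$, has finite index in $\G$, and is simple.
\end{proposition}
\begin{proof}
The group $\Gamma_0=\Gamma\cap\G^+$ is normal and of finite index in $\Gamma$. It has finitely many orbits on the infinite set $\Delta$, so it is nontrivial. By Lemmas~\ref{lem:gamma} and~\ref{lem:normal}(iii), it is compressing, and hence so is $\G^+$.

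Let $u\in\U$ be small, with support in a wing $X$. Let $Y$ and $Z$ be two other wings of the same tree-wall, and choose $\gamma\in\Gamma_0$ with $\gamma(\Delta\setminus Z)\subseteq Y$. Then $\gamma^nX\subseteq Y$ for all $n\ge1$, so the sets $\gamma^nX$, $n\ge0$, are pairwise disjoint. Thus
\[ w=\prod_{n\ge0}\gamma^nu\gamma^{-n} \]
is a well-defined permutation of $\Delta$. On each panel it agrees with a finite subproduct, so $w\in\U$. It fixes $Z$ pointwise, so $w\in\G^+$. Therefore $u=w\gamma w^{-1}\gamma^{-1}\in S$. By Proposition~\ref{prop:small}, it follows that $\U_c\le S$ for all $c$.

By Proposition~\ref{prop:K}, the images of the groups $K_{c,i}$ in the abelian group $\G^+/S$ are now finite, and they generate it. There are only finitely many of these images, since $\gamma K_{c,i}\gamma^{-1}=K_{\gamma c,i}$ for all $\gamma\in\Gamma_0$. Hence $\G^+/S$ is finite, and $S$ is simple by Propositions~\ref{prop:small} and~\ref{prop:commutator}.
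\end{proof}

For the converse, we construct quotients.

\begin{lemma}\label{lem:pi}
For $g\in\G$, the coset $\pi_i(g)=\sigma(g,\cP)\acute F_i^+$ does not depend on the $i$-panel $\cP$. The map $\pi_i\colon\G\to\acute F_i/\acute F_i^+$ is a surjective homomorphism, trivial on $\G^+$.
\end{lemma}
\begin{proof}
If $c\sim_jd$ with $j\ne i$, then the local actions of $g$ at $\cP_i(c)$ and $\cP_i(d)$ both send $\lambda_i(c)$ to $\lambda_i(gc)$, so they differ by an element of a point stabilizer. As $\Delta$ is connected, $\pi_i$ is well defined. It is a homomorphism by \eqref{eq:cocycle}, and evaluation at $\cP_i(c)$ shows that it is trivial on $\G_c$. For $f\in F_i$, replacing $\lambda_i$ by $f\circ\lambda_i$ and applying Proposition~\ref{prop:recolor} gives an element of $\U$ with local action $f$ at all $i$-panels. Since $F_i$ and $\acute F_i$ have the same orbits, $\acute F_i=F_i\acute F_i^+$, so $\pi_i$ is onto.
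\end{proof}

\begin{proposition}\label{prop:necessary}
If $m_{ij}=\infty$ and neither $\acute F_i^+$ nor $\acute F_j^+$ is transitive, then a subgroup of finite index in $\G$ maps onto $\Z$.
\end{proposition}
\begin{proof}
Choose an orbit $A$ of $\acute F_i^+$ and an orbit $B$ of $\acute F_j^+$. Let $a,b\colon\Delta\to\{0,1\}$ be the indicator functions of $\lambda_i^{-1}(A)$ and $\lambda_j^{-1}(B)$. Both are invariant under the subgroup $H=\ker\pi_i\cap\ker\pi_j$, which has finite index and contains $\Gamma$. We claim that there is a function $\varphi\colon\Delta\to\Z$ with
\[ \varphi(d)-\varphi(c)=a(c)\bigl(b(d)-b(c)\bigr)\qquad\text{for all adjacent $c,d$}. \]
By Lemma~\ref{lem:cayley}, the chamber graph is a Cayley graph of $\Lambda$. So it suffices to check that these increments sum to zero along the closed galleries given by the defining relations of $\Lambda$. Such a gallery lies in a panel or in a $\{k,l\}$-residue with $m_{kl}=2$, so it does not use both types $i$ and $j$. Hence either $a$ is constant along it and the sum telescopes, or $b$ is constant and all terms vanish. This proves the claim.

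For $g\in H$, the functions $\varphi\circ g$ and $\varphi$ have the same increments. Their difference is thus a constant $\chi(g)$, and $\chi\colon H\to\Z$ is a homomorphism. Since $A\ne\Omega_i$ and $B\ne\Omega_j$, there is a gallery of type $ijij$ along which $(a,b)$ takes the values
\[ (0,0),\quad(1,0),\quad(1,1),\quad(0,1),\quad(0,0) \]
and whose last chamber $d$ has the same colors as its first chamber $c$. If $\gamma\in\Gamma$ maps $c$ to $d$, then $\chi(\gamma)=\varphi(d)-\varphi(c)=1$.
\end{proof}

The main result follows at once.

\begin{theorem}\label{thm:main}
Under the hypotheses of Section~\ref{sec:pre}, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\G=\G(\F,\Facute)$ is virtually simple;
\item the nodes $i$ for which $\acute F_i$ is both transitive and generated by point stabilizers form a vertex cover of the diagram;
\item $\G^+$ has finite index in $\G$.
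\end{enumerate}
In this case, $[\G^+,\G^+]$ is simple and of finite index in $\G$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:index} gives (b)$\Rightarrow$(c), and Proposition~\ref{prop:sufficient} gives (c)$\Rightarrow$(a) together with the last assertion. If (b) fails, then by Proposition~\ref{prop:necessary}, $\G$ has subgroups of arbitrarily large finite index. A simple subgroup of finite index would be infinite, and hence contained in all of them, which is impossible. So (a)$\Rightarrow$(b).
\end{proof}

It remains to compare this with condition \eqref{eq:BDM} from the introduction.

\begin{corollary}\label{cor:star}
Condition \eqref{eq:BDM} holds if and only if $\G=\G^+$. In this case $\G$ is virtually simple, and it is simple if moreover $\F=\Facute$.
\end{corollary}
\begin{proof}
If $\G=\G^+$, then $\acute F_i=\acute F_i^+$ for all $i$ by Lemma~\ref{lem:pi}, and Theorem~\ref{thm:main} provides the vertex cover.

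Conversely, assume \eqref{eq:BDM}, and take $\cR$ as in the proof of Proposition~\ref{prop:index}. Let $c\in\cR$ and $g\in\G$. After multiplying $g$ by an element of $\G^+$, we may assume $gc\in\cR$. For each $i$, the colors $\lambda_i(c)$ and $\lambda_i(gc)$ lie in one orbit of $\acute F_i=\acute F_i^+$. Since $\cR$ is a direct product of panels, applying \eqref{eq:panel} to one coordinate at a time gives $gc\in\G^+c$. Hence $g\in\G^+$. The last assertions follow from Proposition~\ref{prop:sufficient}.
\end{proof}

\begin{example}\label{ex:counter}
Let $I=\{1,2\}$, $m_{12}=\infty$ and $q_1=q_2=3$, so that $\Delta$ is the set of edges of the trivalent tree. Take
\[ F_1=\acute F_1=\Sym(3),\qquad F_2=\acute F_2=C_3. \]
There are no rung types and $\acute F_1$ is not free, so all hypotheses of \cite[Theorem 7.25]{BDM23} hold. Condition \eqref{eq:BDM} fails, because $C_3$ has trivial point stabilizers. However, the kernel of $\pi_2\colon\G\to C_3$ is the universal group with local groups $\Sym(3)$ and $1$. These do satisfy \eqref{eq:BDM}, so the kernel is a simple subgroup of index three.

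The failure can be seen without our simplicity results: the ``if'' part of \cite[Theorem 7.25]{BDM23}, applied to $\ker\pi_2$, contradicts its ``only if'' part, applied to $\G$. The step at fault is \cite[Proposition 7.24]{BDM23}, according to which the chamber stabilizers of a universal group cannot generate a proper subgroup of finite index. Here they generate $\ker\pi_2$.
\end{example}

\begin{remark}
The commutator subgroup in Theorem~\ref{thm:main} cannot be replaced by $\G^+$. In rank two, take $F_i=\Alt(4)$ and $\acute F_i=\Sym(4)$ for both $i$. The product of the signs of all local actions is then a homomorphism $\G\to\{\pm1\}$; compare \cite[\S4]{LB16}. It is nontrivial on the element $t$ of Lemma~\ref{lem:extend} when $f$ is a transposition. Since $t$ fixes a tree-wall of the other type pointwise, the simple subgroup also differs from the group generated by the tree-wall fixators, which is proposed in \cite[Proposition 7.22]{BDM23}.
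\end{remark}

%------------------------------------------------------------------------

\end{document}
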